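\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acri}{a_{\rm cri}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The truncated unitary droplet: a short proof]{The droplet of the truncated unitary ensemble\\ with a point charge: a short proof}
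\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Charlier and Moreillon recently found the equilibrium measure of the truncated unitary ensemble with an inserted point charge. We give a short proof of their results, at both weak and strong non-unitarity and for the full range of parameters. When the droplet is simply connected, the effective potential outside it is a sum of two elementary functions of one real variable, each of which is minimal on the boundary. The parameters of the conformal map are determined by one strictly monotone scalar equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $V:\C\to\R\cup\{+\infty\}$ be a confining potential and let $dA=d^2z/\pi$. For large $N$, the particles of the planar Coulomb gas with law proportional to
\begin{equation}\label{gas}
\prod_{1\le i<j\le N}|z_i-z_j|^2\prod_{j=1}^N e^{-NV(z_j)}\,dA(z_j)
\end{equation}
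spread out according to the \emph{equilibrium measure} $\mu_V$. This is the compactly supported probability measure of least energy
\[
\iint\log\frac1{|z-\zeta|}\,d\mu(z)\,d\mu(\zeta)+\int V\,d\mu ,
\]
and its support $S_V$ is known as the \emph{droplet}; see \cite{ST97}.

We are concerned with the potentials
\begin{align}
W(z)&=-\rho\log\Big(1-\frac{|z|^2}{1+\rho}\Big)-2c\log|z-a|, && |z|<\sqrt{1+\rho},\label{W}\\
\sW(z)&=-2c\log|z-a|, && |z|\le 1,\label{Wweak}
\end{align}
both set equal to $+\infty$ elsewhere. Here $\rho>0$ and $a,c\ge0$. When $V=W$ and $c=0$, \eqref{gas} is the rescaled eigenvalue law of a square block of a Haar unitary matrix \cite{ZS00}. The last term of $W$ places a repelling charge of strength $c$ at $a$. One speaks of \emph{strong non-unitarity} for $W$ and of \emph{weak non-unitarity} for $\sW$.

Byun, Charlier and Moreillon \cite{BCM26} computed $\mu_W$ and $\mu_{\sW}$, and showed that the droplet changes topology at a critical value of $a$. The hardest case is that of $W$ with $a$ beyond this value. There the droplet is described by a rational map whose parameters solve a coupled system involving a polynomial of degree six.

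In this paper we reprove both results without using any statement from \cite{BCM26}. The density $\partial\bar\partial W$ is a multiple of hyperbolic area, so we write everything in terms of the hyperbolic addition law
\[
u\oplus v:=\frac{u+v}{1+uv},\qquad u\ominus v:=\frac{u-v}{1-uv}.
\]
Recall that $\tanh x\oplus\tanh x'=\tanh(x+x')$, and that $v\mapsto u\oplus v$ is an automorphism of the unit disc $\D$ if $-1<u<1$. We write $\T=\partial\D$, and $\D(z,r)$ for the open disc of radius $r$ about $z$.

\section{Main results}

\subsection{Equilibrium measure at weak non-unitarity}

For $\sW$, all the mass lies on $\T$, which we parametrise by $e^{i\theta}$.

\begin{thm}[\textbf{Weak non-unitarity}; {\cite[Theorem 2.1]{BCM26}}]\label{Thm_weak}
Fix $c\ge0$ and $0\le a\le1$.
\begin{itemize}
\item[(a)] \textup{\textbf{(Post-critical regime)}} For $a\le\frac1{1+2c}$, the droplet is $\T$ and
\begin{equation}\label{weak post}
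d\mu_{\sW}=\frac1{2\pi}\Big(1+c-\frac{c(1-a^2)}{1+a^2-2a\cos\theta}\Big)\,d\theta .
\end{equation}
\item[(b)] \textup{\textbf{(Pre-critical regime)}} For $a>\frac1{1+2c}$, the droplet is the arc $\theta_*\le\theta\le2\pi-\theta_*$, where
\[
\theta_*=2\arccos\frac{(1+a)\sqrt{1+2c}}{2\sqrt a\,(1+c)},
\]
and on this arc
\begin{equation}\label{weak pre}
d\mu_{\sW}=\frac{\sqrt a}{\pi}\,
\frac{\sin(\theta/2)\sqrt{(1+a)^2(1+2c)-4a(1+c)^2\cos^2(\theta/2)}}{(1+a)^2-4a\cos^2(\theta/2)}\,d\theta .
\end{equation}
\end{itemize}
\end{thm}

\subsection{Equilibrium measure at strong non-unitarity}

Let $\rho,c>0$ and $0\le a<\sqrt{1+\rho}$. Put
\[
L:=\sqrt{1+\rho},\qquad b:=\frac aL,\qquad \tau_j:=\frac{c+j}{\rho+c+j}\quad(j=0,1).
\]
The critical location of the charge is
\begin{equation}\label{acri}
\acri:=\frac{\sqrt{1+\rho}}{\sqrt{(\rho+c+1)(c+1)}+\sqrt{(\rho+c)c}}=L\big(\sqrt{\tau_1}\ominus\sqrt{\tau_0}\big).
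\end{equation}
The second form follows from $u\ominus v=(u^2-v^2)/\big(u(1-v^2)+v(1-u^2)\big)$.

\begin{defn}[Parameters of the droplet]
For $a\le\acri$, set
\[
\mathcal A:=\frac{a\rho(1+\rho)}{\rho(1+\rho)+c(1+\rho-a^2)},\qquad
r_0:=\frac{(1+\rho-a^2)\sqrt{c(1+\rho)(\rho+c)}}{\rho(1+\rho)+c(1+\rho-a^2)},\qquad
r_1:=L\sqrt{\tau_1}.
\]
For $a>\acri$, let $(k,\eta)$ be the solution of
\begin{equation}\label{system}
k\,(k\oplus b\ominus\eta)=\tau_0,\qquad (k\oplus b)(k\oplus\eta)=\tau_1,\qquad 0<k<1,\quad 0<\eta<b.
\end{equation}
It exists and is unique by Lemma~\ref{Lem_param}. Set
\begin{equation}\label{QRTK}
p:=\sqrt{\frac\eta b},\quad
Q:=p\oplus bpk=\frac{p(1+bk)}{1+k\eta},\quad
R:=Q\,(k\oplus b),\quad T:=k\oplus\eta,\quad K:=Q(T-RQ),
\end{equation}
and
\begin{equation}\label{f}
f(w):=Rw-\frac K{w-Q}-\frac KQ=w\,\frac{Rw-T}{w-Q}.
\end{equation}
\end{defn}

\begin{thm}[\textbf{Strong non-unitarity}; cf.\ {\cite[Theorem 2.2]{BCM26}}]\label{Thm_strong}
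For all $\rho,c>0$ and $0\le a<\sqrt{1+\rho}$,
\begin{equation}\label{muW}
d\mu_W(z)=\frac{\rho(1+\rho)}{(1+\rho-|z|^2)^2}\,\one_{S_W}(z)\,dA(z),
\end{equation}
with the following droplet.
\begin{itemize}
\item[(a)] \textup{\textbf{(Post-critical regime)}} For $a\le\acri$, we have $S_W=\overline{\D(0,r_1)}\setminus\D(\mathcal A,r_0)$.
\item[(b)] \textup{\textbf{(Pre-critical regime)}} For $a>\acri$, the set $S_W$ is the closed region inside the analytic Jordan curve $Lf(\T)$, and $Lf$ maps $\{|w|>1\}$ conformally onto $\C\setminus S_W$.
\end{itemize}
\end{thm}

In \cite{BCM26}, the map in (b) is specified through two other unknowns $Y$ and $\sQ$, with
\begin{equation}\label{range}
0<\sQ<1,\qquad \tfrac{1-\sQ}2<Y<\tfrac{1+\sQ}2 .
\end{equation}
We recover that description too. Write $D=1+\rho-a^2$, $X=DY$, $Y_\pm=Y\pm\frac{1+\sQ}2$ and $Y_0=Y-\frac{1-\sQ}2$. Let $\PP=\PP_0+\PP_1/D$, where
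\begin{align*}
\PP_0(Y)&=Y_0^2Y_+^2(Y_+^2-a^2Y_-^2)+4a^2\sQ\, YY_0Y_+Y_-^2,\\
\PP_1(Y)&=4a^2\sQ Y^2\big[(1+a^2)\sQ Y_-^2+2Y_+Y_-+2\sQ(1+\sQ)Y\big],
\end{align*}
and let
\[
\sR=\frac{X^2+\sQ(1+\rho+a^2)X-\frac14(1-\sQ^2)D^2}{2aX},\qquad
\sA=\frac{2aX\big(\sR^2-(1+\rho)\sQ^2\big)}{\sQ(1-\sQ)\big(X^2-\frac14(1+\sQ)^2D^2\big)}.
\]
These are the quantities of \cite[Definition 1]{BCM26}. We have only multiplied out the pair of factors $Y_+\pm aY_-$ in $\PP_0$ and the pair $2aX(\sR\pm L\sQ)$ in $\sA$. The equations imposed there are
\begin{equation}\label{old system}
\PP(Y)=0,\qquad c=-(1+\rho)\frac{\sM+\sQ^2}{\sM+(1+\rho)\sQ^2},\qquad\text{where }\ \sM=\sR\big(\sA\sQ(1-\sQ^2)-\sR\big).
\end{equation}

\begin{prop}[\textbf{The original parameters}]\label{Prop_match}
Let $\acri<a<\sqrt{1+\rho}$. For fixed $\sQ\in(0,1)$, the polynomial $\PP$ has exactly one root in the range \eqref{range} if $a\sQ<1$, and none otherwise. The system \eqref{old system} has exactly one solution in this range, and for this solution
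\[
\sQ=Q,\qquad \sR=LR,\qquad \mathcal K:=(\sR-\sA\sQ)(1-\sQ^2)=LK .
\]
Hence $Lf(w)=\sR w-\mathcal K/(w-\sQ)-\mathcal K/\sQ$.
\end{prop}

Theorem~\ref{Thm_strong} and Proposition~\ref{Prop_match} together give \cite[Theorem 2.2]{BCM26} exactly as stated there, including the fact that its parameters are well defined.

\subsection{Related work and discussions}

\begin{rem}[Comparison with \cite{BCM26}]
The proof of Theorem~\ref{Thm_strong}~(b) in \cite{BCM26} evaluates the mass and the Cauchy transform of the candidate measure by residues. It then locates the critical points of the effective potential and computes a Hessian. The parameters are obtained from Descartes' rule for a sextic, asymptotics at the ends of the range of $\sQ$, and an indirect uniqueness argument. Here formula \eqref{H} replaces the residue and critical point analysis, and the monotone equation \eqref{Phi} gives existence and uniqueness of the parameters at once. The sextic plays no part in the proof of Theorem~\ref{Thm_strong}.

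Besides the statements, we owe to \cite{BCM26} the shape of the map. It has degree two, fixes $0$ and $\infty$, and takes the values $b$ and $1/b$ at reciprocal points, here $1/p$ and $p$. One step of the Schur algorithm turns these conditions into our starting point \eqref{f sigma}. The map used for Theorem~\ref{Thm_weak}~(b) appears in \cite[Section 5]{BCM26} as a formal limit, and our proof of Theorem~\ref{Thm_weak}~(a) is essentially theirs.
\end{rem}

\begin{rem}[The plane and the sphere]
The map \eqref{f} and the names of the two regimes go back to the work of Balogh, Bertola, Lee and McLaughlin \cite{BBLM15} on the Ginibre ensemble, which is the limit $\rho\to\infty$. On the sphere, each of several small charges clears a spherical cap \cite{BDSW18}, and Theorem~\ref{Thm_strong}~(a) is the hyperbolic counterpart of this fact. Two overlapping caps are treated in \cite{CK19} for equal charges, and in \cite{BFL25} in general, where the parameters come from a quartic equation. The obstacle problem formulation that we use (Lemmas~\ref{Lem_EL} and~\ref{Lem_glue}) is standard; see \cite{HM13}.
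\end{rem}

\begin{rem}[One-dimensional problems]
The case $a=1$ of Theorem~\ref{Thm_weak} is the limit law of the circular Jacobi ensemble \cite{BNR09}. Gases on the circle with external charges are studied in \cite{JJK10}, where the potential is also built from two Green functions of the complement of an arc. The model is dual to a constrained Jacobi ensemble, whose free edge is fixed by one scalar equation \cite{BCMS25}. Remark~\ref{Rem_quartic} relates that equation to \eqref{system}.
\end{rem}

\subsection{Outline of the proof}

We write down the logarithmic potential of the equilibrium measure and obtain the measure as its Laplacian. Let $\Delta=\partial\bar\partial$, so that $\Delta\log|z|^2\,dA=\delta_0$. We rely on the classical Euler--Lagrange criterion \cite[Theorem I.3.3]{ST97}: a compactly supported probability measure $\mu$ of finite energy equals $\mu_V$ if $V(z)-\int\log|z-\zeta|^2d\mu(\zeta)$ is constant on the support of $\mu$ and nowhere smaller than this constant. It applies to $W$, $\sW$ and their rescalings, and we use it in the following form.

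\begin{lem}\label{Lem_EL}
Let $U:\C\to\R$ be continuous, with $U(z)=\log|z|^2+O(1)$ at infinity. Suppose that the distribution $\mu=\Delta U\,dA$ is a positive measure of compact support, and that $U\le V$ with equality on this support. Then $\mu=\mu_V$.
\end{lem}

\begin{proof}
By Weyl's lemma, $U(z)-\int\log|z-\zeta|^2d\mu(\zeta)$ is harmonic in $\C$. At infinity it equals $(1-\mu(\C))\log|z|^2+O(1)$. The mean value property forces $\mu(\C)=1$, and Liouville's theorem shows that the function is constant. In particular $\mu$ has finite energy, and the criterion applies.
\end{proof}

Section~\ref{Sec_map} contains three lemmas on the map $f$ and its parameters. The two theorems are deduced in Sections~\ref{Sec_weak} and~\ref{Sec_strong}, which are independent of each other. Appendix~\ref{App} carries out the change of variables behind Proposition~\ref{Prop_match}.

\subsection*{AI use disclosure}
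This paper was written by an AI system. No step relies on computer algebra.

\section{The conformal map}\label{Sec_map}

For the first two lemmas, take any $0<\eta<b\le1$ and $0<k\le1$, and define $f$ by \eqref{QRTK} and \eqref{f}. Then $0<p<Q<1$. Since $\eta=bp^2$, clearing denominators gives
\begin{equation}\label{f sigma}
f(w)=w\,\big(bp\oplus k\sigma(w)\big),\qquad \sigma(w):=\frac{pw-1}{w-p}.
\end{equation}
The map $\sigma$ is an involution. It preserves $\T$ and sends $\{|w|>1\}\cup\{\infty\}$ onto $\D$, with $\sigma(1/p)=0$ and $\sigma(\infty)=p$. In particular $f(1/p)=b$.

\begin{lem}[Univalence]\label{Lem_univ}
If $k<1$, then $f$ is univalent on $\{|w|>r\}\cup\{\infty\}$ for some $r<1$, and $f(\T)\subset\D$. If $k=1$, then $f(\T)$ is an arc of $\T$, and $f$ maps $\{|w|>1\}$ conformally onto $\C\setminus f(\T)$.
\end{lem}

\begin{proof}
We argue as for the Joukowski map. From \eqref{QRTK},
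\[
T-RQ=\frac{k(1-p^2)(1-b\eta)}{(1+k\eta)^2}>0,
\]
so $K>0$. The critical points $\zeta_\pm=Q\pm i\sqrt{K/R}$ of $f$ are therefore distinct. Their common modulus $r$ satisfies $r^2=QT/R=(k\oplus\eta)/(k\oplus b)$, so $r<1$ if $k<1$, and $r=1$ if $k=1$. Since $f(w)-f(\zeta_\pm)=R(w-\zeta_\pm)^2/(w-Q)$, we have
\[
\frac{f(w)-f(\zeta_+)}{f(w)-f(\zeta_-)}=\Big(\frac{w-\zeta_+}{w-\zeta_-}\Big)^2 .
\]
The fraction in parentheses maps $\{|w|>r\}\cup\{\infty\}$ onto a half-plane with $0$ on its boundary. Squaring maps this half-plane bijectively onto the complement of a ray. Hence $f$ maps $\{|w|>r\}\cup\{\infty\}$ conformally onto the complement of the arc $f(r\T)$. Finally, on $\T$ we have $|f|=|bp\oplus k\sigma|$, which is less than $1$ if $k<1$ and equal to $1$ if $k=1$.
\end{proof}

The next identity is the key to both theorems.

\begin{lem}[Factorisation]\label{Lem_key}
For $|w|\ge1$, write $z=f(w)$, $\sigma=\sigma(w)$ and
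\begin{equation}\label{yt}
y:=k|\sigma|^2\in[0,k],\qquad t:=|w|^2\,(k\oplus b)(y\oplus\eta)>0 .
\end{equation}
Then
\begin{equation}\label{key}
|1+bpk\sigma|^2\,(1-|z|^2)=(1+bk)(1+\eta y)(1-t).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{f sigma}, the left-hand side is
\[
|1+bpk\sigma|^2-|w|^2|bp+k\sigma|^2=1+b\eta ky-|w|^2(b\eta+ky)+2bpk(1-|w|^2)\re\sigma .
\]
As $\sigma$ is an involution, $|w|^2|\sigma-p|^2=|p\sigma-1|^2$. Expanding this and multiplying by $bk$ gives
\[
2bpk(1-|w|^2)\re\sigma=bk+\eta y-|w|^2(k\eta+by).
\]
The left-hand side of \eqref{key} is thus $(1+bk)(1+\eta y)-|w|^2(k+b)(y+\eta)$, as claimed.
\end{proof}

\begin{lem}[The parameters]\label{Lem_param}
Let $\rho,c>0$ and $\acri<a<L$, and let $b=a/L$. Then \eqref{system} has exactly one solution.
\end{lem}

\begin{proof}
Write $b=\tanh\beta$, $k=\tanh\kappa$ and $\eta=\tanh(\beta-u)$. The constraints become $\kappa>0$ and $0<u<\beta$. With $x_0=\kappa+u/2$ and $x_1=\kappa+\beta-u/2$, the two equations read
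\[
\tau_j=\tanh\Big(x_j-\frac u2\Big)\tanh\Big(x_j+\frac u2\Big)=\frac{\cosh2x_j-\cosh u}{\cosh2x_j+\cosh u},\qquad j=0,1.
\]
Equivalently, $x_j=\xi_j(u)$, where $\xi_j(u)>0$ is defined by $\cosh2\xi_j(u)=\frac{1+\tau_j}{1-\tau_j}\cosh u$. We have $\xi_1(u)>\xi_0(u)>u/2$ for all $u\ge0$. Therefore, through $\kappa=\xi_0(u)-u/2$, the solutions of \eqref{system} correspond bijectively to the roots $u>0$ of
\begin{equation}\label{Phi}
\Phi(u):=u+\xi_1(u)-\xi_0(u)=\beta .
\end{equation}
Now $\xi_j'=\tanh u/(2\tanh2\xi_j)\in[0,\frac12)$, so $\Phi'>\frac12$. Moreover $\tanh\Phi(0)=\sqrt{\tau_1}\ominus\sqrt{\tau_0}<b$ by \eqref{acri}. Hence there is exactly one root.
\end{proof}

\section{Proof of Theorem~\ref{Thm_weak}}\label{Sec_weak}

\subsection{Proof of Theorem~\ref{Thm_weak} (a): the post-critical regime}

We may assume $a<1$, since $a=1$ forces $c=0$, and then $a$ plays no role. Let $\mu$ be the right-hand side of \eqref{weak post}. It has mass one, and it is positive because $c(1+a)/(1-a)\le1+c$. Its density is bounded, so $U(z)=\int\log|z-\zeta|^2d\mu(\zeta)$ is continuous. For $z\in\D$, Poisson's formula applied to $\zeta\mapsto\log|1-\bar z\zeta|^2$ at the points $0$ and $a$ gives $U(z)=-c\log|1-az|^2$. Thus $\sW-U=-c\log|z\ominus a|^2$, which is nonnegative on $\D$ and zero on $\T$. Lemma~\ref{Lem_EL} applies. \qed

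\subsection{Proof of Theorem~\ref{Thm_weak} (b): the pre-critical regime}

Here $c>0$. Take $k=1$, $b=a$ and $\eta=1/(1+2c)<a$ in Section~\ref{Sec_map}. Then $T=1$ and $R=Q=\cos(\theta_*/2)$. Let $\Gamma=f(\T)$. For $z=f(w)$ with $|w|\ge1$, define
\[
U(z):=(1+c)\log|w|^2+c\log\Big|\frac{\sigma(w)}{z-a}\Big|^2 .
\]
By Lemma~\ref{Lem_univ}, $\log|w|$ and $-\log|\sigma|$ are the Green functions of the complement of $\Gamma$, with poles at $\infty$ and $a$. Hence $U$ is continuous on $\C$, equals $\sW$ on $\Gamma$, and is $\log|z|^2+O(1)$ at infinity. Furthermore,
\[
\mu:=\Delta U\,dA=(1+c)\,\omega_\infty-c\,\omega_a ,
\]
where the harmonic measures $\omega_\infty$ and $\omega_a$ are the images under $f$ of $|d\arg w|/2\pi$ and $|d\arg\sigma|/2\pi$.

We first check that $U\le\sW$. If $|z|\le1$, then $t\le1$ by \eqref{key}, that is, $|w|^{-2}\ge y\oplus\eta$. Therefore
\[
\sW-U=-(1+c)\log|w|^2-c\log y\ \ge\ (1+c)\log(y\oplus\eta)-c\log y .
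\]
The last expression vanishes at $y=1$ and has derivative $-c\eta(1-y)^2/\big(y(y+\eta)(1+\eta y)\big)$. It is thus nonnegative for $y\le1$.

It remains to compute $\mu$. For $0\le\theta<2\pi$, the solutions of $f(w)=e^{i\theta}$ are
\[
w_\pm=e^{i(\theta/2\pm\phi)},\qquad\text{where}\quad Q\cos\phi=\cos(\theta/2).
\]
So $\Gamma$ is the arc $\theta_*\le\theta\le2\pi-\theta_*$, parametrised by $\phi\in[0,\pi]$. As $\phi$ increases, $w_+$ and $w_-$ move in opposite directions and together cover $\T$ once. Using $1+e^{i\theta}=2Qe^{i\theta/2}\cos\phi$ and $1+p^2-2pQ=c(1-p^2)/(1+c)$, we find
\[
(pw_\pm-1)(w_\mp-p)=-\frac{1-p^2}{1+c}\,e^{i\theta/2}\big(c\cos\phi\mp i(1+c)\sin\phi\big).
\]
The quotient of these two numbers is $\sigma(w_+)/\sigma(w_-)$. Consequently
\[
d\omega_\infty=\frac1{2\pi}\Big|d\arg\frac{w_+}{w_-}\Big|=\frac{d\phi}\pi,\qquad
d\omega_a=\frac1{2\pi}\Big|d\arg\frac{\sigma(w_+)}{\sigma(w_-)}\Big|=\frac{c(1+c)}{(1+c)^2-(1+2c)\cos^2\phi}\,\frac{d\phi}\pi ,
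\]
and
\[
d\mu=\frac{(1+c)(1+2c)\sin^2\phi}{(1+c)^2-(1+2c)\cos^2\phi}\,\frac{d\phi}\pi .
\]
This measure is positive, so $\mu=\mu_{\sW}$ by Lemma~\ref{Lem_EL}. Substituting $(1+a)\sqrt{1+2c}\,\cos\phi=2\sqrt a\,(1+c)\cos(\theta/2)$ gives \eqref{weak pre}. \qed

\section{Proof of Theorem~\ref{Thm_strong}}\label{Sec_strong}

We rescale to the unit disc and work with
\[
V(z):=W(Lz)+2c\log L=-\rho\log(1-|z|^2)-c\log|z-b|^2 .
\]
The measure $\mu_W$ is the image of $\mu_V$ under $z\mapsto Lz$. Since $\Delta V=\rho(1-|z|^2)^{-2}$ on $\D\setminus\{b\}$, we must show that $\mu_V=\one_S\,\Delta V\,dA$, where $LS$ is the set named in the theorem.

\begin{lem}\label{Lem_glue}
Let $S\subset\D\setminus\{b\}$ be compact, and suppose that $\C\setminus S$ has finitely many components, each bounded by a smooth Jordan curve. Suppose that each component $\Omega$ carries a function $h$, harmonic near $\overline\Omega$, such that
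\begin{itemize}
\item[(i)] $H:=V-h$ is nonnegative on $\Omega\cap\D$, and $H$ and $\nabla H$ vanish on $\partial\Omega$;
\item[(ii)] $h(z)=\log|z|^2+O(1)$ at infinity, if $\Omega$ is unbounded.
\end{itemize}
Then $\mu_V=\one_S\,\Delta V\,dA$.
\end{lem}

\begin{proof}
Let $U=V$ on $S$ and $U=h$ on each $\Omega$. Then $U$ is continuous, $U\le V$, and $U$ is harmonic off $S$. Near $S$ we have $U=V-\sum_\Omega\one_\Omega H$. By (i), Green's formula on $\Omega$ has no boundary terms, so there $\Delta(\one_\Omega H)=\one_\Omega\Delta V$ as distributions. Thus $\Delta U=\one_S\Delta V$, and Lemma~\ref{Lem_EL} applies.
\end{proof}

The boundary curves of different components are allowed to touch, so the case $a=\acri$ needs no separate treatment. In both regimes we use the functions
\[
E_j(t):=-\rho\log(1-t)-(c+j)\log t,\qquad 0<t<1,\quad j=0,1.
\]
Each $E_j$ is convex and $E_j'(\tau_j)=0$. Hence $E_j\ge E_j(\tau_j)$.

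\subsection{Proof of Theorem~\ref{Thm_strong} (a): the post-critical regime}

Let
\[
\Omega_0=\{|z\ominus b|^2<\tau_0\},\qquad \Omega_1=\{|z|^2>\tau_1\},\qquad S=\C\setminus(\Omega_0\cup\Omega_1).
\]
The set $\Omega_0$ contains $b$. It is the disc with centre $b(1-\tau_0)/(1-b^2\tau_0)=\mathcal A/L$ and radius $\sqrt{\tau_0}(1-b^2)/(1-b^2\tau_0)=r_0/L$. The largest modulus on its boundary is $b\oplus\sqrt{\tau_0}$. By \eqref{acri}, the condition $a\le\acri$ says precisely that $\Omega_0$ and $\Omega_1$ are disjoint. Take
\[
H=E_0(|z\ominus b|^2)-E_0(\tau_0)\ \text{ on }\Omega_0,\qquad H=E_1(|z|^2)-E_1(\tau_1)\ \text{ on }\Omega_1\cap\D .
\]
Then condition (i) holds. Since $1-|z\ominus b|^2=(1-b^2)(1-|z|^2)/|1-bz|^2$, the function $h=V-H$ is given, up to additive constants, by
\[
-(\rho+c)\log|1-bz|^2\ \text{ on }\Omega_0,\qquad (1+c)\log|z|^2-c\log|z-b|^2\ \text{ on }\Omega_1 .
\]
These are harmonic near $\overline{\Omega_0}$ and $\overline{\Omega_1}$ respectively, and (ii) holds. Lemma~\ref{Lem_glue} finishes the proof. \qed

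\subsection{Proof of Theorem~\ref{Thm_strong} (b): the pre-critical regime}

Let $(k,\eta)$ solve \eqref{system}. By Lemma~\ref{Lem_univ}, $f(\T)$ is an analytic Jordan curve in $\D$ whose exterior is $\Omega=f(\{|w|>1\})$, and $b=f(1/p)\in\Omega$. Let $S=\C\setminus\Omega$. For $z=f(w)\in\overline\Omega$, define
\[
h(z):=(1+c)\log|w|^2+c\log\Big|\frac{\sigma(w)}{z-b}\Big|^2+\rho\log|1+bpk\sigma(w)|^2+C .
\]
Near $\overline\Omega$, each of the three functions inside the moduli is holomorphic in $z$ and has no zero. So $h$ is harmonic there. It satisfies (ii), because $\sigma(\infty)=p$ and $z\sim Rw$.

Let $z\in\overline\Omega\cap\D$, and let $y$ and $t$ be as in \eqref{yt}. By \eqref{key} we have $0<t<1$ and, up to an additive constant,
\[
V-h=-\rho\log\big[(1-t)(1+\eta y)\big]-(1+c)\log\frac{t}{y\oplus\eta}-c\log y .
\]
The variables separate. For a suitable choice of $C$,
\begin{equation}\label{H}
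H=V-h=\big[E_1(t)-E_1(\tau_1)\big]+\big[\psi(y)-\psi(k)\big],
\end{equation}
where
\[
\psi(y):=(1+c)\log(y+\eta)-(1+c+\rho)\log(1+\eta y)-c\log y .
\]

Put $\ell:=k\oplus b\ominus\eta$, and note that $\ell>k$ since $\eta<b$. We claim that
\begin{equation}\label{psi}
y(y+\eta)(1+\eta y)\,\psi'(y)=-(\rho+c)\,\eta\,(y-k)(y-\ell).
\end{equation}
Both sides are quadratic polynomials with leading coefficient $-(\rho+c)\eta$. It is therefore enough to compare them at $y=0$ and $y=-\eta$, that is, to show
\[
(\rho+c)k\ell=c,\qquad (\rho+c)(k+\eta)(\ell+\eta)=(1+c)(1-\eta^2).
\]
The first identity is the equation $k\ell=\tau_0$ of \eqref{system}. The other equation of \eqref{system} reads $(k\oplus\eta)(\ell\oplus\eta)=\tau_1$, so
\[
\frac{1+c}\rho=\frac{\tau_1}{1-\tau_1}=\frac{(k+\eta)(\ell+\eta)}{(1-\eta^2)(1-k\ell)} .
\]
As $1-k\ell=\rho/(\rho+c)$, this is the second identity, and \eqref{psi} is proved.

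By \eqref{psi}, $\psi$ decreases on $(0,k]$ and $\psi'(k)=0$. Since $y\le k$, both brackets in \eqref{H} are nonnegative. On $\partial\Omega$ we have $|w|=|\sigma|=1$, so $y=k$ and $t=(k\oplus b)(k\oplus\eta)=\tau_1$. These are critical points of $\psi$ and $E_1$, so $H$ and $\nabla H$ vanish on $\partial\Omega$. This is (i), and Lemma~\ref{Lem_glue} finishes the proof. \qed

\appendix

\section{Proof of Proposition~\ref{Prop_match}}\label{App}

\subsection{Change of variables}

The formulas
\[
\sQ=p\oplus\nu,\qquad Y=\frac{1+\sQ}2\,\frac{1-p}{1+p}
\]
define a bijection from $(p,\nu)\in(0,1)^2$ onto the range \eqref{range}, because the bounds on $Y$ say that $0<p<\sQ$. Put $\eta=bp^2$ and $k=\nu/(bp)$, and define $Q,R,T,K$ by \eqref{QRTK}. We do not yet assume \eqref{system}, nor that $k<1$. Then $Q=\sQ$ and $p\nu=k\eta$. With $g=(1+Q)/(1+p)=(1+\nu)/(1+p\nu)$, we have
\begin{equation}\label{Ys}
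Y=\frac{g(1-p)}2,\qquad Y_+=g,\qquad Y_-=-gp,\qquad Y_0=g-1=\frac{\nu(1-p)}{1+p\nu}.
\end{equation}
Recall that $a=Lb$ and $D=L^2(1-b^2)$. The numerator of $\sR$ is $D^2Y_0Y_++2a^2QX$, so
\[
\sR=\frac{D\nu}{a(1+p\nu)}+aQ=L\,\frac{p(k+b)}{1+k\eta}=LR .
\]
The last factor in the denominator of $\sA$ is $D^2Y_+Y_-$. From \eqref{QRTK},
\[
Q^2-R^2=\frac{p^2(1-b^2)(1-k^2)}{(1+k\eta)^2},\qquad R-QT=\frac{bp(1-p^2)(1-k^2)}{(1+k\eta)^2},
\]
and therefore
\[
\sA Q(1-Q^2)=\frac{a(1-p^2)(Q^2-R^2)}{p(1-b^2)}=L(R-QT).
\]
It follows that $\mathcal K=LK$ and $\sM=-(1+\rho)QRT$.

\subsection{Equivalence of the two systems}

Let $s_0$ and $s_1=RT/Q$ be the left-hand sides of the two equations in \eqref{system}. The second equation of \eqref{old system} now reads $c=((1+\rho)s_1-1)/(1-s_1)$, that is, $s_1=\tau_1$.

For the first equation, put $\Lambda=g^4(1-p)^2/(1+p\nu)^2>0$. Inserting \eqref{Ys} gives
\begin{align*}
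\PP_0/\Lambda&=\nu^2+a^2p^2(\nu^2+2p\nu),\\
\PP_1/(a^2\Lambda)&=(p+\nu)\big[(1+a^2p^2)(p+\nu)-2p(1+p\nu)\big]\\
&=\PP_0/\Lambda+p^2\big(a^2p^2-1-2p\nu-2\nu^2\big).
\end{align*}
Since $(1-b^2)\PP=\PP_0+b^2(\PP_1/a^2-\PP_0)$, we obtain
\begin{align*}
(1-b^2)\PP/\Lambda&=\nu^2+a^2p^2(\nu^2+2p\nu+b^2p^2)-b^2p^2(1+2p\nu+2\nu^2)\\
&=b^2p^2\big[\rho\eta G-(1-k^2)(1-b\eta)\big],\qquad G:=b+2k+bk^2 .
\end{align*}
In the last step we used $a^2=(1+\rho)b^2$ and $\nu^2+2p\nu+b^2p^2=\eta G$. So $\PP(Y)=0$ is equivalent to
\begin{equation}\label{mass}
\rho\eta G=(1-k^2)(1-b\eta),
\end{equation}
which forces $k<1$. On the other hand, for $k<1$,
\[
\frac{s_1}{1-s_1}-\frac{s_0}{1-s_0}=\frac{(k+b)(k+\eta)}{(1-k^2)(1-b\eta)}-\frac{k\big(k+(b\ominus\eta)\big)}{1-k^2}=\frac{\eta G}{(1-k^2)(1-b\eta)},
\]
while $\tau_j/(1-\tau_j)=(c+j)/\rho$. Given $s_1=\tau_1$, equation \eqref{mass} is therefore equivalent to $s_0=\tau_0$. Every pair with $0<k<1$ and $0<\eta<b$ comes from exactly one $(p,\nu)\in(0,1)^2$. Hence the solutions of \eqref{old system} in the range \eqref{range} correspond bijectively to those of \eqref{system}. By Lemma~\ref{Lem_param}, there is exactly one.

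\subsection{The roots of the sextic}

It remains to count the roots of $\PP$ for fixed $\sQ$. Equation \eqref{mass} says that $1/\eta=b+\rho G/(1-k^2)$. Along this curve, $p=\sqrt{\eta/b}$ decreases from $1/a$ to $0$ as $k$ increases from $0$ to $1$. The constraint $p<1$ selects an interval $k_0<k<1$, at whose ends $Q=p\oplus bpk$ tends to $\min\{1,1/a\}$ and to $0$. We show that $Q$ is strictly decreasing on this interval. Differentiating in $k$ and using $1+2bk+k^2-G=(1-b)(1-k)^2>0$, we get
\[
\frac{p'}p=-\frac{(1-b\eta)(1+2bk+k^2)}{(1-k^2)\,G}<-\frac{1-b\eta}{1-k^2}.
\]
Since $\eta<b<1$, we also have $(1-k\eta)(1+bk)>1-k^2$. Therefore
\[
(1+k\eta)(1+bk)\frac{Q'}Q=(1-k\eta)(1+bk)\frac{p'}p+b-\eta<-(1-b)(1+\eta)<0 .
\]
So each value in $(0,\min\{1,1/a\})$ is taken by $Q$ exactly once, and no other value is taken. \qed

\begin{rem}[A quartic for $k$]\label{Rem_quartic}
Using \eqref{mass} to eliminate $\eta$ from $c=\rho s_0/(1-s_0)$ gives
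\[
1+\rho+2c=(1+2bk+k^2)\Big(\frac\rho{1-k^2}+\frac b{b+2k+bk^2}\Big),
\]
so the coefficients of $f$ can be written in radicals. With $\sqrt{1-\mathfrak m}=b\oplus k\oplus k$, the right-hand side becomes $\rho\sqrt{(1-b^2)/\mathfrak m}+b/\sqrt{1-\mathfrak m}$. This is the equation for the edge $\mathfrak m$ in \cite[Section 1]{BCMS25}, with $q=b$, $\gamma=1+\rho/c$ and $\delta=1/c$.
\end{rem}

\end{document}
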